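# Non-uniqueness of a smooth diffusion coefficient from the free evolution of a known initial state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of $a$ in $\partial_tu=a\Delta u$, with homogeneous Dirichlet condition, from the initial value and the boundary flux. In every dimension $n\ge2$ we construct two different smooth positive coefficients and one smooth, positive, strictly superharmonic initial value whose solutions coincide near the whole boundary for all times. The same example serves for the wave and Schrödinger equations. Thus the geometric hypothesis of the Bukhgeim–Klibanov method cannot be dropped, even with no boundary input, complete boundary data and infinite observation time. The proof is an iteration which adds one trapped eigenfunction at each stage.

## 1. Introduction

This paper concerns the identification of the diffusion coefficient $a>0$ in

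$$
\begin{cases}
\partial_tu-a(X)\Delta u=0,&(X,t)\in\Omega\times(0,\infty),\\
u=0,&(X,t)\in\partial\Omega\times(0,\infty),\\
u(X,0)=u_0(X),&X\in\Omega,
\end{cases}\tag{1.1}
$$

where $\Omega\subset\mathbb R^n$ is a smooth bounded domain. The body receives no input and is left to cool from a known state.

**Inverse problem:** suppose that $\Delta u_0\neq0$ in $\Omega$ and that $a$ is known near $\partial\Omega$. Does the flux $\partial_\nu u$ on $\partial\Omega\times(0,\infty)$ determine $a$?

We will show that the answer is negative for smooth coefficients in every dimension $n\ge2$.

In one dimension, Cannarsa, Doubova and Yamamoto [3] proved uniqueness for $\partial_tu=\partial_x(p\,\partial_xu)$ when $u_0'\ne0$, allowing $p$ to degenerate at the unobserved end. A primitive of $u$ solves $\partial_tw=p\,\partial_x^2w$, and the hypothesis becomes $w_0''\ne0$. So (1.1) is a multidimensional form of their problem. Following Klibanov [9], they pass to a wave equation by the Reznitskaya transform and apply the method of Bukhgeim and Klibanov [2]. This requires a convexity condition on the principal part. As they point out, the condition costs nothing in one dimension but is restrictive in higher dimensions.

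If the state is known at an intermediate time, parabolic Carleman estimates avoid such conditions (Imanuvilov and Yamamoto [5]). For data at the initial time, see [6, 7, 9]. The result closest to ours is due to Stefanov and Uhlmann [13]. For the wave equation with $\Delta u_0\neq0$, they prove uniqueness in regions foliated from the boundary by hypersurfaces that are strictly convex for $a^{-1}dX^2$. Their Example 3 notes that the argument stops at a closed geodesic. The foliation condition is still assumed in recent work such as Moradifam [10]. For a zeroth order coefficient, Imanuvilov and Yamamoto [8] avoid geometric hypotheses by requiring very fast decay of the Fourier coefficients of $u_0$.

On the negative side, Pliś [12] and Alinhac and Baouendi [1] constructed counterexamples to unique continuation, using respectively a rough principal part and a potential depending on all the variables. Here the coefficients must be smooth, real and independent of time, and the homogeneous boundary condition forces the two media to share eigenvalues and boundary values of eigenfunctions. To our knowledge, no counterexample for this problem has been published.

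Our starting point is the following observation. If $u_0=\sum\varphi_j$ and $-a\Delta\varphi_j=\lambda_j\varphi_j$, then

$$
\Delta\varphi_j=(\Delta u_0)\,\frac{\lambda_j\varphi_j}{\sum_i\lambda_i\varphi_i},\qquad j=0,1,\dots
$$

The inverse problem is therefore a question of unique continuation for an infinite semilinear elliptic system. Finite systems of this form have the unique continuation property. We violate it by adding equations one at a time. Each new eigenfunction contains a mode trapped in a thin layer, with opposite signs in the two media, and this mode lets us cancel the error left by the previous stage. The accumulating layers come from the tradition of [12], the iteration from Nash [11], and the solution of underdetermined systems by differential operators from Gromov [4].

Section 2 contains a change of variables and two algebraic lemmas. In Section 3 we state the main theorem and reduce it to an inductive proposition, which is proved in Section 4.

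## 2. Preliminaries

Let $\omega\Subset\Omega$ be open and nonempty. If $n\ge3$, we assume that $\Omega$ and $\omega$ are invariant under the orthogonal transformations of $(X_2,\dots,X_n)$, and we use only invariant functions.

We introduce coordinates $(x,y)\in\mathbb R\times(\mathbb R/2\pi\mathbb Z)$. If $n=2$, we take $X_0\in\omega$ and set

$$
X=X_0+r_0e^{x+iy},\qquad\gamma=1,\qquad\mu=r_0^{-2}e^{-2x},\qquad V=0 .
$$

If $n\ge3$, let $R=|(X_2,\dots,X_n)|$ and $\mathsf z=X_1+iR$. Let $\mathsf z_0$ correspond to a point of $\omega$ off the axis, put $S=\sinh(x+\log r_0)$, and set

$$
\frac{\mathsf z-\mathsf z_0}{\mathsf z-\bar{\mathsf z}_0}=r_0e^{x+iy},\qquad
\gamma=R^{1-n/2},\qquad\mu=\frac{S^2}{R^2},\qquad V=\frac{(n-2)(n-4)}{4S^2}.
$$

For small $r_0$, the disc or solid torus $\{x\le2\}$ lies in $\omega$. We write $\{x>c\}$ for $\Omega\setminus\{x\le c\}$. In both cases

$$
Lv:=(\gamma\mu)^{-1}\Delta(\gamma v)=\big(\partial_x^2+\partial_y^2-V(x)\big)v\qquad\text{for }|x|<1 .
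$$

We extend $\gamma,\mu$ from $\{|x|\le1\}$ to smooth positive functions on $\overline\Omega$, so that $L$ is defined everywhere. For $c>0$, the equation $(L+\lambda\rho)\phi=0$ is equivalent to

$$
-a\Delta(\gamma\phi)=c\lambda\,\gamma\phi,\qquad a=c/(\mu\rho).\tag{2.1}
$$

Put $Z=\partial_x-i\partial_y$ and $\bar Z=\partial_x+i\partial_y$. At a given point, write

$$
|v|_{a,b}=\max_{a'\le a,\ b'\le b}|Z^{a'}\bar Z^{b'}v| .
$$

Let $\rho,\phi_0,\dots,\phi_l$ be smooth and real on a strip, and let $\lambda_j>0$. We denote by $\mathsf M_s$ the matrix, depending on the point, of the linear map

$$
(Z^a\bar Z^bv_j)_{a,b\le s}\longmapsto
\Big(\big(Z^a\bar Z^b(L+\lambda_j\rho)v_j\big)_{a,b<s},\ \big(Z^a\bar Z^b\textstyle\sum_j\lambda_j\phi_jv_j\big)_{a,b\le s}\Big).
$$

**Lemma 2.1.** *If $\mathsf M_s$ is injective at every point, then the system*

$$
(L+\lambda_j\rho)v_j+\lambda_j\phi_jq=e_j,\qquad 0\le j\le l,\tag{2.2}
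$$

*is solved by a real differential operator $e\mapsto(q,v)$ of order at most $2s$. In particular, supports are preserved.*

**Proof of Lemma 2.1.** The left inverse $(\mathsf M_s^*\mathsf M_s)^{-1}\mathsf M_s^*$ gives differential operators $D_{ij},D_i$ such that, for all smooth $v$,

$$
v_i=\sum_jD_{ij}(L+\lambda_j\rho)v_j+D_i\sum_j\lambda_j\phi_jv_j .
$$

By transposition, $v_j=\sum_iD_{ij}^te_i$ and $q=\sum_iD_i^te_i$ solve (2.2). We take real parts. ∎

The next lemma will preserve this injectivity when an eigenfunction is added. For $y\in\mathbb R$, define Laurent polynomials

$$
R_{ab}^\pm(\zeta)=e^{\pm iy}(\zeta\pm1)^a(-\zeta^{-1}\mp1)^b,\qquad R_{ab}=R^+_{ab}+R^-_{ab}.
$$

**Lemma 2.2.** *Let $s\ge4$. Each $\zeta^k$ with $|k|\le3s$ is a linear combination of the $R_{ab}$ with $s<a,b\le3s$, with coefficients bounded by $e^{Cs^2}$.*

**Proof of Lemma 2.2.** Direct calculation gives

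$$
R_{a+1,b}-R_{a,b+1}=R^-_{a+1,b+1}-R^+_{a+1,b+1}.
$$

Hence the span contains both $R^\pm_{ab}$ for $s+2\le a,b\le3s$. It therefore contains $\zeta^{-3s}(\zeta\pm1)^{2s+4}p(\zeta)$ whenever $\deg p\le4s-4$. The two powers are coprime and $6s+1\ge4s+8$, so these multiples span all polynomials of degree at most $6s$. Cramer's rule for this integer system gives the bound. ∎

## 3. Non-uniqueness of the diffusion coefficient

### 3.1. Main result

**Theorem 3.1.** *Let $n\ge2$, let $\Omega,\omega$ be as in Section 2, and let $0<\varepsilon<1$. There exist $a_+,a_-,u_0\in C^\infty(\overline\Omega)$ such that:*

1. *$a_+\neq a_-$, $|a_\pm-1|<\varepsilon$, and $a_\pm=1$ outside $\omega$;*
2. *$u_0>0$ and $\Delta u_0<0$ in $\Omega$, and $\Delta^ku_0=0$ on $\partial\Omega$ for all $k\ge0$;*
3. *for every bounded Borel function $F$, the Dirichlet realizations of $-a_\pm\Delta$ satisfy*

$$
F(-a_+\Delta)u_0=F(-a_-\Delta)u_0\qquad\text{in }\Omega\setminus\omega .
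$$

The theorem applies to every smooth bounded planar domain, and to the ball in every dimension $n\geq2$. Taking $F(\lambda)=e^{-t\lambda}$, $\cos(t\sqrt\lambda)$ and $e^{-it\lambda}$, we obtain the following.

**Corollary 3.2.** *The solutions of (1.1) for $a_+$ and $a_-$ coincide in $(\Omega\setminus\omega)\times(0,\infty)$, and so have the same flux. The same holds for all $t\in\mathbb R$ for the Dirichlet problems for $\partial_t^2u=a_\pm\Delta u$ with initial data $(u_0,0)$, and for $i\partial_tu=-a_\pm\Delta u$ with initial value $u_0$.*

**Remark 3.3.** The initial value is constructed together with the coefficients, so the theorem does not exclude uniqueness for specially chosen $u_0$. It does not treat the zeroth order problem of [8].

### 3.2. Approximate solutions

Let $c$ be a value of $\mu$ on $\{x=0\}$. Let $\rho_*$ interpolate smoothly between $1$ near $\{x=0\}$ and $c/\mu$ outside a thin strip. If $r_0$ and the strip are small, then $|c/(\mu\rho_*)-1|<\varepsilon/2$. Let $\phi_*>0$ be a first Dirichlet eigenfunction, $(L+\lambda_0\rho_*)\phi_*=0$.

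We choose a large integer $K$, then a large integer $B_0$, and put

$$
s_l=4\cdot3^l,\qquad T_l=Ks_l^2,\qquad B_{l+1}=B_l^{T_l^4}.
$$

We can arrange that $\log B_l\ge T_l^{30}$ for all $l$. Omitting the index $l$, we define

$$
d=B^{-1},\qquad M=B^T,\qquad\delta=M^{-1},\qquad m=M^T,\qquad A=m^{-T}.
$$

Thus $B_{l+1}=A^{-T}$. Set $x_0=0$, $x_{l+1}=x_l+10\delta$ and $I_l=\{|x-x_l|<d\}$.

A *state of order $l$* consists of numbers $\lambda_0,\dots,\lambda_l\in(0,B]$ and two families $(\rho^\pm,\phi_0^\pm,\dots,\phi_l^\pm)$ of bounded real functions, with $\phi_j^\pm\in H^1_0(\Omega)$, satisfying the five conditions below. We call $(L+\lambda_j\rho^\pm)\phi_j^\pm$ the *residuals*.

- **(H0)** $|\rho^\pm-\rho_*|\le\rho_*/2$ and $|\phi_j^\pm|\le B$. On $I_l$, $\sum\lambda_j\phi_j^\pm\ge1/B$.

- **(H1)** $\sum\phi_j^+=\sum\phi_j^-=:U_l$ is smooth, and the residuals are bounded by $A^T$. On $\{x>x_l-d\}$ the families coincide, are smooth and have zero residuals. On $I_l$, $\rho^\pm$ is constant.

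- **(H2)** On $I_l$, $|\mathsf M_sw|\ge B^{-1}|w|$ for every vector $w$, in maximum norms.

- **(H3)** For bounded $e_j^\pm$, the two systems (2.2) have solutions on $\{x<x_l+d\}$ with
$$
\sum_jv_j^+=\sum_jv_j^-=\sum_{i=1}^{4l}c_i\Theta_i,\qquad |q^\pm|,\ |v_j^\pm|,\ |c_i|\le B\|e\|_\infty .
$$
Here $\Theta_i\in C_c^\infty(\{x<x_l-d\})$ are fixed. Four functions are appended to this list on passing from $l$ to $l+1$, and their $C^l$ norms are at most $1$.

- **(H4)** For bounded $e$ and each $j$, the equation $(L+\lambda_j\rho)v=e$ has a solution on $\{x>x_l-d\}$ satisfying the Dirichlet condition on $\partial\Omega$ and $|v|\le B\|e\|_\infty$.

No condition is imposed on the artificial boundaries in (H3) and (H4).

For large $B_0$, the choice $\rho^\pm=\rho_*$, $\phi_0^\pm=\phi_*$ is a state of order $0$. Indeed, (H2) follows by division by $\phi_*$. In (H3) we take $v_0=0$ and $q=e_0/(\lambda_0\phi_*)$. Condition (H4) holds because $\lambda_0$ is below the Dirichlet spectrum of $\{x>-1/2\}$.

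**Proposition 3.4.** *This state can be continued to states of all orders, with unchanged $\lambda_j$ and with $\rho^\pm=\rho_*$ on $\{x>1/4\}$. If primes denote the functions of order $l+1$, then for both signs*

$$
\|\rho'-\rho\|_\infty+\sum_{j\le l}(1+\lambda_j)^2\|\phi_j'-\phi_j\|_\infty\le m^{-1},\qquad
\lambda_{l+1}\le2m^2,\qquad\|\phi'_{l+1}\|_\infty\le A.\tag{3.1}
$$

*The sequence $U_l$ converges in $C^k(\{x\le1/2\})$ for every $k$. The state of order $1$ satisfies $\|\rho^+-\rho^-\|_\infty\ge A_0^2$.*

### 3.3. Proof of Theorem 3.1

By (3.1), the families converge uniformly. Their residuals tend to zero, so the limits are Dirichlet solutions of $(L+\lambda_j\rho^\pm)\phi_j^\pm=0$. They coincide on $\{x>1/4\}$. Since $2\sum_{l\ge1}m_l^{-1}<A_0^2$, we have $\rho^+\ne\rho^-$.

The limits satisfy $\|\phi^\pm_{l+1}\|_\infty\le2m_l^{-T_l}$. Hence $H_k^\pm=\sum_j\lambda_j^k\phi_j^\pm$ converges uniformly for every $k$, and

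$$
LH_k^\pm=-\rho^\pm H_{k+1}^\pm,\qquad H_k^\pm|_{\partial\Omega}=0,\qquad H_0^+=H_0^-=:U.\tag{3.2}
$$

By (3.1), (3.2) and $W^{2,p}$ estimates, $H_k^\pm\to\lambda_0^k\phi_*$ in $C^1(\overline\Omega)$ as $B_0\to\infty$, for $k=0,1$. Hopf's lemma gives $U>0$ and $H_1^\pm>0$ in $\Omega$ for large $B_0$.

On $\{x<1/2\}$ the function $U$ is smooth and $\rho^\pm=-LU/H_1^\pm$. On $\{x>1/4\}$ we have $\rho^\pm=\rho_*$. Thus $\rho^\pm$ is as regular as $H_1^\pm$. Bootstrapping in (3.2), for all $k$ together, shows that all these functions belong to $C^\infty(\overline\Omega)$.

Set $a_\pm=c/(\mu\rho^\pm)$ and $u_0=\gamma U$. Assertions 1 and 2 follow for large $B_0$. By (2.1),

$$
F(-a_\pm\Delta)u_0=\gamma\sum_jF(c\lambda_j)\phi_j^\pm ,
$$

which proves assertion 3. ∎

## 4. Proof of Proposition 3.4

We fix a state of order $l$ and construct the next one in five steps.

**First Step.** We make two thin wells in the coefficient.

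**Second Step.** We place a mode in the inner well, with opposite signs in the two families.

**Third Step.** We use this mode to cancel the old residuals.

**Fourth Step.** We place a common mode in the outer well and prove (H1), (H3) and (H4).

**Fifth Step.** We prove (H2) and collect the estimates.

We translate $x$ so that $x_l=0$. Dividing $\rho^\pm$ and multiplying all $\lambda_j$ by the same number in $[1/2,3/2]$, we assume $\rho=1$ on $I_l$. This affects only fixed constants and is undone at the end.

**Conventions.** Constants $C$ depend only on $\Omega,L,\rho_*$. The letter $P$ denotes a bound of the form $M^{Cs}$. Finitely many such constants occur, so for large $K$,

$$
B^{Cs^2}\le M^{1/8},\qquad P\le m^{1/10},\qquad m^{Cs}\le A^{-1/2}.
$$

A quantity is *negligible* if it is at most $m^{-T^8/2+CT^2}$. This is smaller than the next required residual bound $A_{l+1}^{T_{l+1}}=m^{-9^4T^6}$. The number $\exp(-M^{1/4}T^{-9})$ is negligible.

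Let $J_i=\{|x|<\frac d2(1+\frac1{i+2})\}$ and

$$
\|f\|_k=\max\Big(\|f\|_\infty,\ \max_{|\alpha|\le k}M^{-2|\alpha|}\sup_{J_{|\alpha|}}|\partial^\alpha f|\Big).
$$

We start with $k=T^{20}$ and lose fewer than $T^{18}$ derivatives in the whole construction, so we often omit $k$. All cutoffs are rescaled fixed Gevrey functions. Factorials and Leibniz constants are then bounded by $B$.

We use the following consequence of the interior gradient estimate, applied to each derivative on the nested strips $J_i$. For vector-valued $v$,

$$
Lv=Gv+f\ \text{ on }I_l,\quad\|G\|_k\le B^C\quad\Longrightarrow\quad\|v\|_{k+1}\le\|v\|_\infty+\|f\|_k .\tag{4.1}
$$

Indeed, the weighted derivatives of order $i+1$ are bounded by $M^{-2}B^C(\|v\|_i+\|f\|_i)$.

### 4.1. First Step: two wells

Fix an odd nondecreasing Gevrey function $\beta_0$, equal to $0$ on $[-1,1]$ and to $1$ on $[2,\infty)$. For $\kappa\in[M^{5/4},2M^{5/4}]$ and $\xi=10\delta$, put

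$$
\lambda=m^2-\kappa^2,\quad\beta(x)=\kappa\beta_0(x/\delta),\quad h(x)=e^{-\int_0^x\beta},\quad g(x)=g_0(x)h(x-\xi),
$$

where $g_0''=Vg_0$, $g_0(\xi)=1$ and $g_0'(\xi)=0$. The new eigenvalue will be $\lambda_{l+1}=\lambda$.

The Dirichlet problems for the old weights $\rho^\pm$ on $\{x<d\}$ and $\rho$ on $\{x>-d\}$ have at most $Cm^n$ eigenvalues below $2m^2$. We choose $\kappa$ so that

$$
\lambda\text{ is at distance at least }m^{-n-1}\text{ from these three spectra.}\tag{4.2}
$$

Let $\chi_1$ equal $1$ on $[-4\delta,4\delta]$ and have support in $(-5\delta,5\delta)$. Define

$$
W=\chi_1(x)\Big(\kappa^2+V-\frac{h''}h\Big)+\chi_1(x-\xi)\Big(\kappa^2+V-\frac{g''}g\Big).
$$

The operator $L+\lambda+W$ annihilates $he^{imy}$ on $|x|\le4\delta$ and $ge^{imy}$ on $|x-\xi|\le4\delta$. Moreover, $\lambda+W=m^2$ on $|x-\xi|\le\delta$, and $\int|W|\,dx\le CM^{3/2}$.

We now adapt the old eigenfunctions to the weight $\rho+W/\lambda$. Since $(L+\lambda_j)\phi_j=0$ on $I_l$, interior estimates give $|\partial^\alpha\phi_j|\le B^{C(|\alpha|+1)}$ on $J_0$. The Fourier coefficients in $y$ satisfy

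$$
|\phi_{j,\nu}(x)|\le CBe^{-|\nu|d/2},\qquad|x|\le d/10 .
$$

This is trivial for $|\nu|\le CB$, and otherwise follows by comparison with $\cosh(0.9\nu x)$. We solve, mode by mode,

$$
\big(L+\lambda_j(1+W/\lambda)\big)\eta_j=-\lambda_j\lambda^{-1}W\phi_j,\qquad\eta_j=0\ \text{ for }x<-5\delta .
$$

The fundamental solutions grow at most like $e^{(|\nu|+CB)|x-x'|}$. Hence the series converges for $x\le d/3$, and $|\eta_j|\le B^CM^{3/2}m^{-2}$.

We add $\eta_j$ to $\phi_j^\pm$, cutting it off in $d/8<x<d/4$. There it solves the unperturbed homogeneous equation. So the resulting residual $e$ satisfies

$$
|\partial^\alpha e|\le B^{C(|\alpha|+1)}M^{3/2}m^{-2}.
$$

By (H2), derivatives of order $k$ of the left inverse in Lemma 2.1 are bounded by $B^{Cs(k+1)}$. That lemma cancels $e$ to first order by a correction $(q,v)$ bounded by $B^{Cs^2}M^{3/2}m^{-2}$. The remaining terms $\lambda_jqv_j$ are quadratic. Each repetition with the same operator gains a factor $Pm^{-2}$, and we repeat $T^8$ times.

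We have made the same changes in both families. The result $(\bar\rho^\pm,\bar\phi_j^\pm)$ satisfies

$$
\begin{gathered}
\bar\rho^\pm=\rho^\pm+W/\lambda+q_c,\qquad\operatorname{supp}q_c\subset\{d/8\le x\le d/4\},\qquad\lambda|q_c|\le M^{7/4},\\
\|\bar\rho^\pm-\rho^\pm\|+\|\bar\phi_j^\pm-\phi_j^\pm\|\le Pm^{-2},
\end{gathered}\tag{4.3}
$$

where the derivatives of $\eta_j$ are estimated as in (4.1). The additional residual is negligible and supported in $\{d/8\le x\le d/4\}$.

By (4.3), properties (H2)–(H4) hold for the barred families with $CB$ in place of $B$, the last two by a Neumann series. The derivatives of order $k$ of their matrix $\mathsf M_s$ are bounded by $B^{C(s+k)}+Pm^{-2}M^{2k}$. So its left inverse, and the operator of Lemma 2.1, have coefficients of norm at most $P$ on $I_l$. Similarly, on $I_l$,

$$
H:=\sum_{j\le l}\lambda_j\bar\phi_j\quad\text{satisfies}\quad\|H\|+\|1/H\|\le B^C .
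$$

### 4.2. Second Step: a trapped mode with opposite signs

We use real trigonometric polynomials $f=\sum_Nf_Ne^{iN\vartheta}$ in an auxiliary variable, with $\|f\|=\sum\|f_N\|$. Their degrees will stay below $B$. Eventually we put $\vartheta=my$, so $L$ is replaced by

$$
D=L+2m\partial_y\partial_\vartheta+m^2\partial_\vartheta^2 .
$$

With $\sigma=\pm Ah(x)$, we seek a solution on $|x|\le4\delta$ of the form

$$
\bar\rho+\sum_{p\ge1}\sigma^p\rho^{(p)},\qquad
\bar\phi_j+m^{-2}\sum_{p\ge1}\sigma^p\phi_j^{(p)},\qquad
m^{-2}\sum_{p\ge1}\sigma^p\psi^{(p)} .\tag{4.4}
$$

The last expression is the new eigenfunction. Terms of order $p$ contain only harmonics with $|N|\le p$ and $N\equiv p\pmod2$. Let $D^{(p)}$ be $D$ with $\partial_x$ replaced by $\partial_x-p\beta$. The equations are

$$
m^{-2}(D^{(p)}+\lambda\bar\rho)\psi^{(p)}=-\lambda m^{-2}\sum_{0<i<p}\rho^{(i)}\psi^{(p-i)},\tag{4.5}
$$

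$$
m^{-2}(D^{(p)}+\lambda_j\bar\rho)\phi_j^{(p)}+\lambda_j\bar\phi_j\rho^{(p)}=-\lambda_jm^{-2}\sum_{0<i<p}\rho^{(i)}\phi_j^{(p-i)}.\tag{4.6}
$$

To keep the sums of the two families equal, we impose exactly

$$
\psi^{(p)}+\sum_j\phi_j^{(p)}=0\qquad\text{for odd }p.\tag{4.7}
$$

On harmonic $N$, the differential operators in (4.5) and (4.6) equal $1-N^2$ and $-N^2$, respectively, up to second order operators of size $P/m$. For $N\ne0$, the system

$$
-N^2v_j+\lambda_j\bar\phi_jq=f_j,\qquad\sum_jv_j=f\tag{4.8}
$$

has a unique solution, with $q=(\sum f_j+N^2f)/H$. We take the small operators into account by Neumann series with $T^8$ terms. This leaves negligible errors in the equations and preserves (4.7).

Take $\psi^{(1)}=2\cos\vartheta$, which solves (4.5). At each order we proceed as follows.

- Determine $\psi_N^{(p)}$ from (4.5) for $|N|\ne1$, and put $\psi^{(p)}_{\pm1}=0$ for $p>1$.
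- If $p$ is odd, solve (4.6)–(4.7) using (4.8).
- If $p$ is even, solve harmonic $0$ of (4.6) for $(m^2\rho_0^{(p)},\phi^{(p)}_{j,0})$ by Lemma 2.1, conjugated by $h^p$. Put $\rho_N^{(p)}=0$ for $|N|\ge4$. Choose $\rho_2^{(p)}$ so that harmonic $1$ of the right side of (4.5) vanishes at order $p+1$. This is possible because $\rho_2^{(p)}$ is multiplied there by $\psi^{(1)}_{-1}=1$, and all other terms are known. Finally, solve the nonzero harmonics of (4.6) for $\phi_j^{(p)}$.

Let $n_p$ be the largest norm of a coefficient of order $p$. Then $n_1,n_2,n_3\le P$, and

$$
n_p\le P\sum_{0<i<p}n_in_{p-i}+P\sum_{1<i<p}n_in_{p+1-i}\qquad(p\geq2).
$$

By induction, $n_p\le m^{2p-3}$ for $p\ge2$.

We truncate the sums in (4.4) at $p=T^8$ and cut them off in $3\delta<|x|<3.5\delta$, where $h\le e^{-\kappa\delta}$. We obtain families $(\tilde\rho^\pm,\tilde\phi_j^\pm,\tilde\psi^\pm)$ with equal sums. Their residuals are the old residuals plus negligible terms.

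Write $\hat\rho=\tilde\rho-\bar\rho$, $\hat\phi_j=m^2(\tilde\phi_j-\bar\phi_j)$ and $\Psi=\lambda\tilde\psi$. The harmonics of these functions satisfy

$$
\|f_N\|\le PA^{\min(|N|,3)},\qquad\|f_0\|\le PA^2.\tag{4.9}
$$

On $|x|\le\delta$ we have $h=1$, and the first two orders give

$$
\Psi_1=\pm A+O\Big(\frac{PA}m\Big),\quad
\hat\rho_1=\mp\frac AH+O\Big(\frac{PA}m\Big),\quad
\Psi_2=-\frac{A^2}{3H}+O\Big(\frac{PA^2}m\Big).\tag{4.10}
$$

### 4.3. Third Step: cancellation of the old residuals

We perturb each family to $(\tilde\rho+q,\ \tilde\phi_j+m^{-2}v_j,\ \tilde\psi+m^{-2}w)$. Let $z$ denote the pair of perturbations $(q,v,w)$. We call $z$ *balanced* if $w+\sum v_j$ is the same for both signs. The linearization is

$$
\mathcal L_jz=m^{-2}(D+\lambda_j\tilde\rho)v_j+\lambda_j\tilde\phi_jq,\qquad
\mathcal L_*z=m^{-2}(D+\lambda\tilde\rho)w+\Psi q .
$$

The following lemma is the reason for introducing the trapped mode.

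**Lemma 4.1.** *For smooth $e=(e_j^\pm,e_*^\pm)$ supported in $|x|\le\delta$, there is a smooth balanced $z$, supported in the same strip, such that*

$$
\|z\|_k\le A^{-4}\|e\|_{k+T^2},\qquad\|\mathcal Lz-e\|_k\le A\|e\|_{k+T^2}.
$$

**Proof of Lemma 4.1.** Put $[f]=\sum_NA^{\min(|N|,3)}\|f_N\|$. Summing over indices and signs, define

$$
[e]=[e_*]+\sum[e_j]+m^2\sum\|e_{j,0}\|,\qquad[z]=[q]+[w]+\sum[v_j]+m^2\|q_0\|.
$$

By (4.9), multiplication by $\hat\rho$, $\hat\phi_j$ or $\Psi$ has norm at most $P$ for $[\,\cdot\,]$. The interaction from harmonic $N'$ to harmonic $N\ge0$ gains a factor $A$, unless $N=0\neq N'$ or $(N,N')$ is $(1,2)$, $(1,3)$ or $(2,3)$. By (4.10), the equation $\mathcal Lz=e$ therefore reduces, with an error of weighted norm at most $(P/m)[z]$, to

$$
-N^2v_{j,N}+\lambda_j\bar\phi_jq_N=e_{j,N}\quad(N\ne0),\qquad(1-N^2)w_N=e_{*,N}\quad(|N|\ge3),\tag{4.11}
$$

$$
-3w_2\pm A(q_3-w_3/H)=e_{*,2},\tag{4.12}
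$$

$$
\pm A(q_2-w_2/H)-\frac{A^2}{3H}q_3+\hat\rho_{-2}w_3=e_{*,1},\tag{4.13}
$$

$$
w_0+\sum_{N\ne0}(\hat\rho_{-N}w_N+\Psi_{-N}q_N)=e_{*,0},\tag{4.14}
$$

$$
(L+\lambda_j\bar\rho)v_{j,0}+\lambda_j\bar\phi_j\,m^2q_0=m^2e_{j,0}-\lambda_j\sum_{N\ne0}(\hat\rho_{-N}v_{j,N}+\hat\phi_{j,-N}q_N).\tag{4.15}
$$

Negative harmonics are obtained by conjugation.

For $N\ge1$ we prescribe $w_N+\sum v_{j,N}=u_N$, with $u_N$ common to both signs and zero unless $N=2,3$. We provisionally take $w_1=0$. Using (4.8), equations (4.11)–(4.12) then determine all nonzero harmonics. The contributions of $u_2,u_3$ are

$$
q_3=9u_3/H,\qquad w_2=\pm3Au_3/H,\qquad q_2=4(u_2-w_2)/H .
$$

Their contribution to the left side of (4.13) is thus

$$
\pm\frac{4A}Hu_2-\frac{18A^2}{H^2}u_3 .
$$

So we can choose $u_2,u_3$ to satisfy (4.13) for both signs, with $A^2\|u_2\|+A^3\|u_3\|\le P[e]$.

Next we determine $w_0$ by (4.14) and solve (4.15) by Lemma 2.1. Let $b$ be the value of $w_0+\sum v_{j,0}$ for the sign $+$ minus its value for the sign $-$. Then $\|b\|\le P[e]$.

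To restore the balance, we add $-Hb/(4A)$ to $w_1$ and $w_{-1}$ for both signs, and add $\mp b/2$ to $w_0$. Now $z$ is exactly balanced. Among (4.11)–(4.15), only (4.14) is affected, and by (4.10) its error is at most $(P/m)[e]$.

We have obtained $[z]\le P[e]$ and $[\mathcal Lz-e]\le(P/m)[e]$, losing at most $2s+2$ derivatives. Repeating $5T$ times and returning to the unweighted norms proves the lemma. ∎

We next move a general error into this strip. Say that $e$ has *type $r$* if it is smooth on $I_l$ and supported in $\{x\le\delta\}$, and if $e_*$ and all nonzero harmonics are supported in $\{x\ge-r\}$. We use the same term for $z$, with $w$ in place of $e_*$.

**Lemma 4.2.** *If $e$ has type $r\in[3.5\delta,3.9\delta]$, there is a balanced $z$ of type $r+2\delta T^{-9}$ such that*

$$
\|z\|_k\le A^{-5}\|e\|_{k+2T^2},\qquad\|\mathcal Lz-e\|_k\le m^{-1}\|e\|_{k+2T^2}.
$$

*Up to a smooth function supported in $|x|\le\delta$, the sum $w+\sum v_j$ is a combination of the $\Theta_i$ with coefficients at most $A^{-5}\|e\|_{2T^2}$.*

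**Proof of Lemma 4.2.** Let $\mathcal L^0$ be $\mathcal L$ with $\hat\rho,\hat\phi_j,\Psi$ replaced by zero. We first solve $\mathcal L^0z=e$ on $\{x<\delta\}$, with $\|z\|\le m^C\|e\|$ and error at most $m^{-2}\|e\|$. A bounded number of terms suffices in each Neumann series below.

For $|N|\ne1$, we find $w_N$ as in the Second Step. The equation for $w_1$ is

$$
(\partial_x^2-h''/h+\partial_y^2+2im\partial_y)w_1=m^2e_{*,1}.
$$

On functions of zero mean in $y$, we use a Neumann series based on $(2im\partial_y)^{-1}$. It gains $P/m$ per term and preserves supports in $x$. For the mean $f(x)$ of the right side, we take the solution

$$
h(x)\int_0^xh(x')^{-2}\int_{-r}^{x'}hf\,dx''\,dx' .
$$

Since $h$ is nondecreasing on $(-\infty,\delta]$ and constant on $[-\delta,\delta]$, this is bounded by $C\delta^2\|f\|_\infty$. Differentiation gives a bound $C\|f\|_k$ in the norm $\|\cdot\|_k$, because $\|\beta\|\le M^{3/2}$. For $x<-r$ the solution is a multiple of $h$. We can therefore cut it off between $-r-2\delta T^{-9}$ and $-r-\delta T^{-9}$, with negligible relative error.

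For $N\ne0$, we find $q_N,v_{j,N}$ from (4.8) and a Neumann series, with $\sum v_{j,N}=-w_N$. For $N=0$, we apply (H3) to the unknowns $m^2q_0,\ v_{0,0}+w_0,\ v_{1,0},\dots,v_{l,0}$. On $I_l$ all $\Theta_i$ vanish. Summing the equations there expresses $Hm^2q_0$ through the other unknowns and the sources, without derivatives. Hence (4.1) gives the required derivative bounds.

Now cut $z$ off in $0<x<\delta/2$. It remains balanced. The new error is supported in $0\le x\le\delta$, has norm at most $m^C\|e\|$, and is removed by Lemma 4.1. Since $\mathcal L-\mathcal L^0$ has size $PA$, the final error is at most $(2m^{-2}+Am^C)\|e\|$. ∎

Let $e^0$ be the old residual, so that $\|e^0\|\le A^T$. Starting from $z^0=0$, put

$$
e^i=e^0+\mathcal Lz^i+m^{-2}(\lambda_jq^iv_j^i,\ \lambda q^iw^i).
$$

We obtain $z^{i+1}$ by subtracting from $z^i$ the solution given by Lemma 4.2 for $e^i$. By induction,

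$$
\|z^i\|\le2A^{T-5},\qquad\|e^{i+1}\|\le(m^{-1}+A^{T-11})\|e^i\|\le2m^{-1}\|e^i\| .
$$

After $T^8$ iterations, $e^i$ is negligible. The type stays below $3.9\delta$, and the degrees in $\vartheta$ stay below $2^{T^8}T^{11}\le B$.

We set $\vartheta=my$. The two families now have equal sums and negligible residuals. On $\{x\ge4\delta\}$ they coincide with the barred family, and the new eigenfunction vanishes there.

### 4.4. Fourth Step: solvability at the new eigenvalue

**Lemma 4.3.** *There is $\theta\in C_c^\infty(-\delta,\delta)$ with $\|\theta\|\le P$ such that, for every bounded $f$:*

1. *$(L+\lambda\bar\rho)v=f$ has a solution on $\{x>\xi-\delta/2\}$ satisfying the Dirichlet condition on $\partial\Omega$;*
2. *$(L+\lambda\bar\rho^\pm)v=f+\theta(x)(c_1\cos my+c_2\sin my)$ has a solution $(v,c_1,c_2)$ on $\{x<\xi+\delta/2\}$.*

*In both cases the solution is bounded by $m^C\|f\|_\infty$.*

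**Proof of Lemma 4.3.** It suffices to solve in $L^2$ on the domains with $\delta$ in place of $\delta/2$, with bound $m^C$ and relative error at most $1/2$. Iteration and elliptic regularity then give the statement.

For part 1, we solve the old Dirichlet problem on $\{x>-d\}$ by (4.2), and cut off the solution in $d/4<x<d/2$, keeping its outer part. This leaves a source supported in $x\le d/2$, at a cost $m^C$. On the strip $\xi-\delta<x<d$, we first omit $q_c$. The Fourier modes satisfy

$$
v_\nu''+(m^2-\nu^2-Q)v_\nu=f_\nu,\qquad Q=\kappa^2+V-W,\qquad|Q|\le CM^{5/2}.
$$

For $|\nu|<m$, we impose zero Cauchy data at $x=d$. Since $m^2-\nu^2\ge m$, the solution operator has norm at most $Cm^{-1/2}$, and the solution vanishes for $x>d/2$.

For $|\nu|\ge m$, we impose Dirichlet conditions. With $\beta_1=\beta(\cdot-\xi)$, we have $Q=\beta_1^2-\beta_1'+O(\kappa\delta)$ for $x\ge2\delta$. Moreover,

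$$
\int|v'|^2+(\beta_1^2-\beta_1')|v|^2=\int|v'+\beta_1v|^2\ge(4\delta)^{-2}\int|v|^2.\tag{4.16}
$$

The inequality holds because $v$ is recovered from $v'+\beta_1v$ by a Volterra kernel bounded by $\min(1,e^{-\kappa(x-x'-3\delta)})$.

The solution operator on the strip thus has norm at most $CM^{-2}$. By (4.3), a Neumann series restores the term $\lambda q_c$. For $x>d/2$, the nonzero modes solve homogeneous equations with $\nu^2-m^2+Q\ge\kappa^2/2$, and decay exponentially. Cutting them off in $3d/4<x<d$ makes a negligible error.

For part 2, we use (4.2) on $\{x<d\}$ in the same way, leaving a source in $x\ge-d/2$. On $-d<x<\xi+\delta$ we have $q_c=0$. For $|\nu|<m$ we impose zero Cauchy data on the left. For $|\nu|>m$ the Dirichlet problem is coercive, since $\nu^2-m^2\ge2m$.

For $|\nu|=m$, we split the source at $0$ and $5\delta$, and solve the three Dirichlet problems on

$$
(-d,0),\qquad(0,8\delta),\qquad(2\delta,\xi+\delta).
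$$

Estimate (4.16), translated or reflected, applies to each. We cut off the second solution in $(6\delta,7\delta)$ and the third in $(3\delta,4\delta)$. The errors are negligible because $Q\ge\kappa^2/2$ on $[2\delta,8\delta]$.

The sum is continuous, but its derivative jumps at $0$. Since $Q=0$ on $|x|\le\delta$, we remove the jump by subtracting a multiple of $|x|\chi_0(x)$, where $\chi_0\in C_c^\infty(-\delta,\delta)$ equals $1$ near $0$. This produces a multiple of the smooth function $\theta$ equal to $(|x|\chi_0)''$ for $x\ne0$. Finally, we cut off in $-d<x<-3d/4$ as before. ∎

We now add to the new eigenfunction, in both families, the function

$$
Am^{-2}g(x)\cos my,
$$

cut off in $3\delta<|x-\xi|<3.5\delta$. Its residual is negligible.

**Verification of (H4) and (H1).** On $\{x>\xi-\delta\}$ the weight is $\bar\rho$. So (H4) follows from the First Step for $j\le l$, and from Lemma 4.3 for $j=l+1$.

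We use these solutions to cancel the residuals exactly on $\{x>\xi-\delta/2\}$, and cut off the corrections in $\xi-\delta/3<x<\xi-\delta/4$. These *exterior corrections* are smooth, negligible and common to both families. This completes the definition of the new families, and (H1) holds.

**Verification of (H3).** First consider (2.2) for the barred families, with $\phi_{l+1}=0$. Lemma 4.3 solves the last equation up to four additional sources, namely $\theta\cos my$ and $\theta\sin my$ for each sign. The old (H3), applied with $v_0+v_{l+1}$ in place of $v_0$, solves the other equations. The cost is $m^C$.

The new families differ from these by at most $PA$, which causes a relative error $Am^C$. We remove the four sources by Lemma 4.1, with $\vartheta=my$. Including the effect of the Third Step, this causes a relative error at most $m^C(A+A^{T-10})$. The total is less than $1/2$, so iteration gives an exact solution with bound $A^{-5}$.

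As the four new $\Theta_i$, we take the functions $A^5m^{-2}(w+\sum v_j)$ belonging to these four solutions from Lemma 4.1. They are supported in $|x|\le\delta$ and have $C^l$ norm at most $1$. Their coefficients are at most $A^{-6}\|e\|_\infty$. Since $B_{l+1}=A^{-T}$, (H3) follows.

### 4.5. Fifth Step: completion of the proof

**Verification of (H2).** We work at a point with $|x-\xi|<\delta/8$ and first omit the exterior corrections. There $\lambda\bar\rho=m^2$ and $\phi_{l+1}=Am^{-2}g\cos my$.

Suppose that the jets of $v_0,\dots,v_l,w$ have image of norm at most $1$ under the new matrix $\mathsf M_{3s}$. Put

$$
G=\sum_{j\le l}\lambda_j\bar\phi_jv_j,\qquad\Gamma=\lambda\phi_{l+1}w,\qquad
w_{ab}=\lambda Am^{-2-a-b}Z^a\bar Z^bw,\qquad Y=\max_{a,b\le3s}|w_{ab}| .
$$

Then $|G+\Gamma|_{3s,3s}\le1$ and $|\Gamma|_{a,b}\le Pm^{a+b}Y$.

The left inverse of $\mathsf M_s$ for the barred family gives differential identities for $Z^sv_j$ and $\bar Z^sv_j$. We apply $Z^{a-s}$ to the first and $\bar Z^{b-s}$ to the second. Mixed derivatives are recovered from the bounds on $(L+\lambda_j\bar\rho)v_j$. This gives

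$$
\max_j|v_j|_{a,b}\le P\big(1+|G|_{a,s}+|G|_{s,b}\big),\qquad s\le a,b\le3s.\tag{4.17}
$$

Consequently,

$$
|Z^a\bar Z^b\Gamma|\le1+|G|_{a,b}\le P(1+m^{a+b-1}Y),\qquad s<a,b\le3s.\tag{4.18}
$$

The bound on $(Z\bar Z+m^2-V)w$ gives $|w_{a+1,b+1}+w_{ab}|\le P(1+Y/m)$. Define a linear functional $\Lambda$ on Laurent polynomials by $\Lambda(\zeta^a)=w_{a0}$ and $\Lambda((-\zeta^{-1})^b)=w_{0b}$. By Leibniz's rule,

$$
m^{-a-b}Z^a\bar Z^b\Gamma=\tfrac12g\,\Lambda(R_{ab})+O\big(P(1+Y/m)\big).
$$

Since $g\ge1/2$, estimate (4.18) and Lemma 2.2 imply $Y\le P(1+Y/m)$. Hence $Y\le P$. By (4.17), all the jets of $v_j$ and $w$ under consideration are bounded by $A^{-2}$.

The exterior corrections solve homogeneous equations near our point, so their derivatives up to order $6s$ are negligible. Restoring them changes this bound by at most a factor $2$. This proves (H2), since $s_{l+1}=3s$.

**The remaining estimates.** Estimate (3.1) follows from (4.3), because all later changes have size at most $PA$, and the new eigenfunction has size at most $PAm^{-2}$. Summing (3.1) over the stages gives (H0) for large $B_0$. The weight has not changed on $\{x>1/4\}$. By (4.9) and (4.10), on $|x|\le\delta$ the new weights satisfy

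$$
\rho^+-\rho^-=-4AH^{-1}\cos my+O(PA/m),
$$

which gives the required lower bound at order $1$.

Finally, fix $k$ and let $l\ge k$. The increment $U_{l+1}-U_l$ has three parts.

- The smooth functions supported in $|x|\le d/2$ have $C^k$ norm at most $PM^{2k}m^{-2}+Am^{2k+1}\le m^{-1}$.
- The combination of the $\Theta_i$ from the Third Step has coefficients at most $A$. Also $\sup_i\|\Theta_i\|_{C^k}<\infty$, since only finitely many of these norms can exceed $1$.
- The exterior corrections solve elliptic equations whose sources are negligible in $C^k$. Their weight is $\rho_*$ plus the First Step corrections of the stages $i\le l$. These are smooth, and the $i$-th has $C^i$ norm at most $m_i^{-1}$. The weight is therefore bounded in $C^k$ uniformly in $l$. Interior estimates bound the corrections in $C^k(\{x\le1/2\})$ by $C_km^{Ck}$ times a negligible quantity.

Hence $\|U_{l+1}-U_l\|_{C^k(\{x\le1/2\})}\le C_km_l^{-1}$, which is summable. This proves Proposition 3.4, and with it Theorem 3.1. ∎
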